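\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\chic}{\chi_{\mathrm c}}
\newcommand{\chib}{\chi_{\mathrm b}}
\newcommand{\chif}{\chi_{\mathrm f}}
\newcommand{\chifb}{\chi_{\mathrm{fb}}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title{Planar signed graphs have fractional balanced\\ chromatic number at most $16/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set of a signed graph is balanced if it induces no negative
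cycle; the fractional balanced chromatic number is the least total weight
of a fractional cover of the vertices by balanced sets. We prove that
every simple planar signed graph has sixteen balanced sets that cover each
vertex seven times, and that the same holds for all simple signed graphs
with no $K_5$ minor. This lowers the upper bound on the fractional
balanced chromatic number of planar signed graphs from $5/2$ to $16/7$.
The bound $5/2$ comes from Borodin's acyclic coloring theorem, and a recent
example of Wang and Zhou shows that no general bound on the circular
chromatic number can improve it.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In a signed graph $(G,\sigma)$, each edge $e$ of a finite graph $G$ carries
a sign $\sigma(e)\in\{+1,-1\}$. The sign of a cycle is the product of the
signs on it, and a set of vertices is \emph{balanced} if it induces no
negative cycle. The \emph{balanced chromatic number} $\chib(G,\sigma)$,
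which goes back to Zaslavsky~\cite{Z1987}, is the least number of balanced
sets needed to cover $V(G)$. When all edges are negative, the balanced sets
are those inducing bipartite subgraphs. The Four Color
Theorem~\cite{AH1977} therefore says that $\chib\le2$ for all-negative
simple planar graphs.

M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera~\cite{MRS2016} conjectured, in
an equivalent form, that $\chib\le2$ for every simple planar signed graph.
Kardo\v{s} and Narboni~\cite{KN2021} found a counterexample. The bound
$\chib\le3$ always holds, so finer parameters are needed to measure how
badly the conjecture fails. Two have been studied, one circular and one
fractional.

Let $r\ge2$. A \emph{circular $r$-coloring} places the vertices on the
circle $\R/r\Z$ so that each negative edge has its ends at distance at
least $1$, and each positive edge has its ends at distance at most $r/2-1$.
The \emph{circular chromatic number} $\chic(G,\sigma)$ is the infimum of
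the $r$ for which this can be done. It was defined by Naserasr, Wang, and
Zhu~\cite{NWZ2021}; we use the sign convention of~\cite{WZ2026}, which is
opposite to theirs.

The \emph{fractional balanced chromatic number} $\chifb(G,\sigma)$ is the
least total of nonnegative weights on balanced sets such that the sets
containing any given vertex have weight at least $1$. A \emph{balanced
$(p,q)$-coloring} is a list of $p$ balanced sets in which every vertex
appears at least $q$ times; it shows that $\chifb\le p/q$. The two
parameters are related by
\begin{equation}\label{eq:comparison}
 \chifb(G,\sigma)\le\tfrac12\,\chic(G,\sigma).
\end{equation}
Indeed, take a circular $r$-coloring and a uniformly random point $t$ of
the circle. Among the vertices colored in
$[t,t+1)\cup[t+r/2,t+r/2+1)$, an edge is negative exactly when it joins the
two arcs. These vertices thus form a balanced set, which contains each
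vertex with probability $2/r$.

Write $\chic(\SP)$ and $\chifb(\SP)$ for the suprema of the two parameters
over all simple planar signed graphs. Naserasr, Wang, and
Zhu~\cite{NWZ2021} proved $14/3\le\chic(\SP)\le6$.
Naserasr~\cite{N2026} showed that no single graph attains $6$, and Wang and
Zhou~\cite{WZ2026} raised the lower bound to $5$. For the fractional
parameter, Naserasr, Pham, Pujol, and Zhou~\cite{NPPZ2026} obtained
\[
 \frac{83}{41}\le\chifb(\SP)\le\frac52 .
\]
Their lower bound refutes the conjecture of Bonamy, Kardo\v{s}, Kelly, and
Postle~\cite{BKKP2020} that planar graphs have fractional vertex-arboricity
at most $2$.

The upper bound $5/2$ makes no use of the signs. By Borodin's
theorem~\cite{B1979}, a planar graph has a proper $5$-coloring in which any
two classes induce a forest, and these ten forests form a balanced
$(10,4)$-coloring for every signature. To our knowledge, no better general
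bound has been given. Nor can one be obtained from a bound on $\chic(\SP)$
through~\eqref{eq:comparison}, since $\chic(\SP)\ge5$.

We improve the upper bound from $5/2$ to $16/7$, and in a larger class.

\begin{theorem}\label{thm:main}
Every simple signed graph with no $K_5$ minor has a balanced
$(16,7)$-coloring. In particular, $\chifb(\SP)\le16/7$.
\end{theorem}

Thus, for any nonnegative weights on the vertices of a simple planar signed
graph, some balanced set carries at least $7/16$ of the total weight.
Together with the example of Wang and Zhou, the theorem also separates the
two extremal problems:
\[
 \chifb(\SP)\le\frac{16}{7}<\frac52\le\frac12\,\chic(\SP).
\]
We do not determine $\chic(\SP)$, and we improve neither of its bounds $5$
and $6$.

The proof rests on the homomorphism theorem for signed bipartite planar
graphs due to Guenin~\cite{G2005} and Naserasr, Rollov\'a, and
Sopena~\cite{NRS2013}. Replacing every edge of a graph by a negative
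$4$-cycle is the known way to derive the Four Color Theorem from
it~\cite{NRS2015}. Recently, Pujol~\cite{P2026} subdivided every edge and
applied the analogous theorem for negative girth $6$, obtaining a
$16$-vertex homomorphism target for planar signed graphs. The new step here
is to keep the edges at a prescribed independent set intact. That whole
set can then be included in each of four balanced sets that cover the
graph.

Section~\ref{sec:construction} constructs the sixteen sets and proves
Theorem~\ref{thm:main}. Section~\ref{sec:concluding} gives two sharp bounds
and a consequence for circular colorings, and states what remains open.

\section{The construction of the balanced sets}\label{sec:construction}

\subsection{Signed bipartite planar graphs}\label{subsec:bipartite}

For words $x,y\in\F_2^4$, let $d(x,y)$ be their Hamming distance, and put
$\one=(1,1,1,1)$. Then
\begin{equation}\label{eq:complement}
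 d(x+\one,y)=4-d(x,y).
\end{equation}
We use the following known result.

\begin{theorem}[\cite{G2005,NRS2013}]\label{thm:cube}
Let $(H,\pi)$ be a simple planar signed graph with $H$ bipartite. There is
a map $x:V(H)\to\F_2^4$ such that, for every edge $uv$,
\[
 d(x(u),x(v))=
 \begin{cases}
  1&\text{if }\pi(uv)=+1,\\
  3&\text{if }\pi(uv)=-1.
 \end{cases}
\]
\end{theorem}

In the usual terminology, $(H,\pi)$ has a homomorphism to the signed
projective cube of dimension $3$, which is equivalent under switching to
$K_{4,4}$ with a perfect matching of negative edges. The vertices of this
target are the pairs $\{y,y+\one\}$, and the choice of a word in the pair
$\{x(v),x(v)+\one\}$ records whether $v$ is switched. Naserasr, Rollov\'a,
and Sopena~\cite{NRS2013} proved the statement equivalent to the
$4$-regular case of Seymour's conjecture on edge-coloring planar graphs.
Guenin~\cite{G2005} proved that case using the Four Color Theorem.

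A star in the target is balanced, and hence so is its preimage. In the
notation above, this reads as follows.

\begin{lemma}\label{lem:star}
Let $(H,\pi)$ be a simple planar signed graph with bipartition $(B,W)$.
Then $B$ can be partitioned into four possibly empty sets
$B_1,\ldots,B_4$ such that every $W\cup B_i$ is balanced.
\end{lemma}

\begin{proof}
Take a map $x$ from Theorem~\ref{thm:cube}. Adjacent vertices receive words
whose weights have opposite parity. Adding a fixed word to $x$ on a
component of $H$ preserves the conclusion of the theorem. We may therefore
assume that $x$ has even weight on $B$ and odd weight on $W$.

The eight words of even weight form four pairs $\{c_i,c_i+\one\}$, where
\[
 (c_1,c_2,c_3,c_4)=(0000,\,1100,\,1010,\,1001).
\]
Let $B_i$ consist of the vertices $b\in B$ with $x(b)\in\{c_i,c_i+\one\}$.
Fix $i$. The distance $d(x(v),c_i)$ is $0$ or $4$ for $v\in B_i$, and $1$
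or $3$ for $v\in W$. For $v\in W\cup B_i$, define
\[
 s(v)=
 \begin{cases}
  +1&\text{if }d(x(v),c_i)\le1,\\
  -1&\text{if }d(x(v),c_i)\ge3.
 \end{cases}
\]
Consider an edge $bw$ with $b\in B_i$ and $w\in W$. If $x(b)=c_i$, then
$s(b)=+1$, and the edge is positive exactly when $s(w)=+1$. If
$x(b)=c_i+\one$, then $s(b)=-1$, and by~\eqref{eq:complement} the edge is
positive exactly when $s(w)=-1$. In both cases $\pi(bw)=s(b)s(w)$. The sign
of any cycle in $H[W\cup B_i]$ is thus a product of squares, so the cycle
is positive.
\end{proof}

\subsection{The construction}\label{subsec:construction}

Let $A$ be an independent set of a simple signed graph $(G,\sigma)$; by
this we mean that no edge, of either sign, has both ends in $A$. A
\emph{completion} of $A$ is a partition of $V(G)\setminus A$ into four
possibly empty sets $B_1,\ldots,B_4$ such that, for every $i$,
\begin{enumerate}[label=\textup{(\roman*)}]
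\item $B_i$ is independent;
\item $A\cup B_i$ is balanced.
\end{enumerate}
A completion of the empty set is just a proper $4$-coloring. The next lemma
is therefore a signed extension of the Four Color Theorem.

\begin{lemma}\label{lem:planar}
In a simple planar signed graph, every independent set has a completion.
\end{lemma}

\begin{proof}
Let $A$ be independent in $(G,\sigma)$, and put $B=V(G)\setminus A$. We
construct a signed graph $(H,\pi)$. Keep every edge between $A$ and $B$,
together with its sign. Replace each edge $e=uv$ of $G[B]$ by two paths
$um_ev$ and $um'_ev$, where $m_e$ and $m'_e$ are new vertices. Make $um_e$
negative and the other three new edges positive, so that the $4$-cycle
$um_evm'_e$ is negative.

Let $W$ consist of $A$ and all the new vertices. Since $A$ is independent,
$(B,W)$ is a bipartition of $H$. The graph $H$ is simple, and it is planar
because the two paths can be drawn along $e$. Let $B_1,\ldots,B_4$ be given
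by Lemma~\ref{lem:star}.

If an edge $e=uv$ of $G$ had both ends in $B_i$, then the balanced set
$W\cup B_i$ would contain the negative cycle $um_evm'_e$. This proves (i).
It follows that every edge of $G[A\cup B_i]$ joins $A$ to $B_i$. All such
edges were kept, with their signs. Hence $G[A\cup B_i]$ is a signed
subgraph of $H[W\cup B_i]$, which proves (ii).
\end{proof}

\subsection{Excluding a $K_5$ minor}\label{subsec:minor}

A graph $G$ arises by \emph{pasting} $G_1$ and $G_2$ along $K$ if
$G=G_1\cup G_2$ and $K=G_1\cap G_2$. The \emph{Wagner graph} is the cubic
graph obtained from an $8$-cycle by joining opposite vertices. We use
Wagner's theorem~\cite{W1937} in the form given
in~\cite[Theorem~7.3.4]{D2017}: every edge-maximal graph on at least four
vertices with no $K_5$ minor can be constructed recursively from plane
triangulations and copies of the Wagner graph by pasting along edges and
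triangles. Pujol~\cite{P2026} extends his homomorphism result by the same
theorem.

\begin{lemma}\label{lem:cubic}
In a simple signed graph of maximum degree at most $3$, every independent
set has a completion.
\end{lemma}

\begin{proof}
Let $A$ be independent. Starting with four empty sets, we insert the
vertices outside $A$ one at a time. We maintain that each $B_i$ is
independent and that each $A\cup B_i$ induces a forest.

Suppose that the next vertex $v$ has $j$ neighbors in $A$. At most $3-j$ of
the sets $B_i$ contain a neighbor of $v$. Suppose that $B_i$ contains no
neighbor of $v$, but that inserting $v$ would create a cycle in
$A\cup B_i\cup\{v\}$. This cycle passes through two neighbors $a,a'\in A$
of $v$. Since $A$ is independent, it uses an edge from $a$ to $B_i$ and an
edge from $a'$ to $B_i$.

The neighbors of $v$ in $A$ are incident with at most $2j$ edges that avoid
$v$, and each of these edges meets at most one of $B_1,\ldots,B_4$. So at
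most $j$ indices $i$ are excluded by a cycle. In total, at most
$(3-j)+j=3$ indices are excluded, and $v$ can be inserted.
\end{proof}

\begin{lemma}\label{lem:pasting}
Let $G$ arise by pasting $G_1$ and $G_2$ along a complete graph $K$, let
$\sigma$ be a signature of $G$, and let $A$ be independent in $G$. If
$A\cap V(G_j)$ has a completion in $G_j$ for $j=1,2$, then $A$ has a
completion in $(G,\sigma)$.
\end{lemma}

\begin{proof}
In either completion, the vertices of $K-A$ lie in distinct classes.
Renumber the classes of the second completion so that the two agree on
$K-A$, and let $B_i$ be the union of the two classes with index $i$. Every
edge of $G$ lies in $G_1$ or $G_2$, so $B_i$ is independent.

Suppose that $G[A\cup B_i]$ contains a negative cycle, and let $C$ be a
shortest one. A chord would divide $C$ into two shorter cycles, one of them
negative. Thus $C$ has no chord. If $C$ met both $G_1-V(K)$ and
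$G_2-V(K)$, it would contain two nonconsecutive vertices of $K$, and these
would give a chord. Hence $C$ lies in $G_1$ or in $G_2$, contrary to
condition (ii) for that graph.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,\sigma)$ be a simple signed graph with no $K_5$ minor. A balanced
set of a signed supergraph restricts to a balanced set of $(G,\sigma)$.
After adding vertices and edges, with arbitrary signs, we may therefore
assume that $G$ has at least four vertices and is edge-maximal with no
$K_5$ minor. By Wagner's theorem and Lemmas~\ref{lem:planar},
\ref{lem:cubic}, and~\ref{lem:pasting}, every independent set of
$(G,\sigma)$ has a completion.

Completing the empty set gives a partition of $V(G)$ into independent sets
$A_1,\ldots,A_4$. For each $j$, let $B_{j,1},\ldots,B_{j,4}$ be a completion
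of $A_j$. The sixteen sets
\[
 X_{j,i}=A_j\cup B_{j,i}\qquad(1\le i,j\le4)
\]
are balanced. A vertex of $A_j$ lies in all four sets
$X_{j,1},\ldots,X_{j,4}$. For each of the three indices $k\ne j$, it lies
in exactly one of $X_{k,1},\ldots,X_{k,4}$. Every vertex is thus covered
$4+3=7$ times.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{Two sharp bounds.}
For a planar graph, Lemma~\ref{lem:planar} can be applied to the classes of
any fractional coloring. Let $\chif$ denote the ordinary fractional
chromatic number.

\begin{corollary}\label{cor:fractional}
Every nonempty simple planar signed graph satisfies
\[
 \chifb(G,\sigma)\le\frac{4\chif(G)}{\chif(G)+3}.
\]
The resulting bounds $8/5$ for bipartite graphs and $2$ for $3$-colorable
graphs are both attained.
\end{corollary}

\begin{proof}
Choose $p$ independent sets that cover each vertex exactly $q$ times, with
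$p/q=\chif(G)$. Completing each of them gives $4p$ balanced sets, which
cover each vertex $4q+(p-q)=p+3q$ times. This proves the inequality.

For the examples, recall that any even number of faces of a $2$-connected
plane graph can be prescribed as its negative faces, and that the sign of a
cycle is the product of the signs of the faces on one side of it.

Make all six faces of the cube negative. Two vertices meet every face only
if they are antipodal. Deleting two antipodal vertices leaves a $6$-cycle
with three faces on each side, and this cycle is negative. So no six
vertices form a balanced set, and $\chifb\ge8/5$.

In the octahedron, make two opposite faces positive and the other six
negative. Any four vertices induce either two triangular faces with a
common edge or the $4$-cycle around a vertex. In the first case, at least
one of the two faces is negative. In the second, exactly three of the four
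faces at that vertex are negative, so the $4$-cycle is negative. Hence no
four vertices form a balanced set, and $\chifb\ge6/3=2$.
\end{proof}

\paragraph{Circular colorings of most edges.}
Subdividing a different set of edges shows that the conjecture of
M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera, which amounts to $\chic\le4$,
becomes true after at most $1/18$ of the edges are deleted. We say that a
map to the circle \emph{violates} an edge if the distance condition for
that edge fails.

\begin{proposition}\label{prop:edges}
For every simple planar signed graph $(G,\sigma)$, there are eighteen maps
$V(G)\to\R/4\Z$ such that each edge is violated by at most one of them.
Consequently, for any nonnegative edge weights, some set $F$ carrying at
most $1/18$ of the total weight satisfies $\chic(G-F,\sigma)\le4$.
\end{proposition}

\begin{proof}
Fix a proper $4$-coloring of $G$. Pairing its classes gives three
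partitions of $V(G)$ into two parts. Every edge is \emph{internal}, with
both ends in one part, for exactly one of these partitions. It suffices to
find, for each partition, six maps that violate only internal edges, and
each of those at most once.

Subdivide every internal edge once, giving the two halves signs whose
product is the sign of the edge. The resulting graph $H$ is simple, planar,
and bipartite. Let $x$ be given by Theorem~\ref{thm:cube}. For an edge
$e=uv$ of $G$ or of $H$, put
\[
 z(e)=
 \begin{cases}
  x(u)+x(v)&\text{if $e$ is positive},\\
  x(u)+x(v)+\one&\text{if $e$ is negative}.
 \end{cases}
\]
For every edge $e$ of $H$, the word $z(e)$ has weight $1$. For an internal
edge $e$ of $G$, the word $z(e)$ is the sum of the words of its two halves,
so it has weight $0$ or $2$.

For $1\le a<b\le4$, give $v$ the color $0,1,2,3$ according as
$(x_a(v),x_b(v))$ is $00,10,11,01$. The distance between two colors in
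$\R/4\Z$ equals the Hamming distance between the corresponding pairs. A
negative edge is violated exactly at distance $0$, and a positive edge
exactly at distance $2$. In both cases, $e$ is violated exactly when
$z_a(e)=z_b(e)=1$. This happens only for internal edges, and for at most
one pair $(a,b)$.
\end{proof}

\paragraph{The suprema.}
Theorem~\ref{thm:main} and the lower bound of~\cite{NPPZ2026} give
\[
 \frac{83}{41}\le\chifb(\SP)\le\frac{16}{7},
\]
while the circular bounds remain $5\le\chic(\SP)\le6$. Neither supremum is
known. Our argument also gives no bound on fractional vertex-arboricity,
because Lemma~\ref{lem:planar} fails with forests in place of balanced
sets. If $A$ is the smaller side of $K_{2,5}$, then an induced forest
containing $A$ has at most one further vertex, so four such forests cannot
cover the graph.

\end{document}
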